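\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\vp{\varphi}
\def\W{\mathcal W}
\def\PG{P_{\mathrm{G}}}
\def\oG{\overline{G}}

\begin{document}

\title[Gurevi\v{c} pressure of amenable extensions]
{A short proof of the equality of Gurevi\v{c} pressures for amenable extensions of Markov shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sharp has shown that the Gurevi\v{c} pressure of a transitive amenable extension of a
countable state Markov shift does not change when the group is abelianized. We give a short,
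elementary proof. A Banach mean is applied directly to a convergent series over loops, so that
no eigenfunction has to be constructed. The argument also expresses the pressure as a minimum
over real homomorphisms of the group. This leads to a short proof of the accompanying
equidistribution theorem, without its moment hypotheses.
\end{abstract}

\maketitle

\section{Introduction}

The periodic points of a mixing subshift of finite type, weighted by a H\"older potential, grow
at a rate given by the pressure and distribute themselves according to the Gibbs measure
\cite{Bowen1971}, \cite{PP}. For a countable state Markov shift $\sigma:\Sigma\to\Sigma$, the
appropriate growth rate is the Gurevi\v{c} pressure $\PG(\vp,\sigma)$ of Sarig
\cite{Sarig-etds}. Here we count only those periodic points which remain periodic in a group
extension. Thus we take a countable group $G$, with identity $e$, and a function
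$\psi:\Sigma\to G$ of the first coordinate, and we form the skew product
\[
T_\psi:\Sigma\times G\to\Sigma\times G,\qquad T_\psi(x,g)=(\sigma x,g\psi(x)).
\]
Regarding $\vp$ as a function on $\Sigma\times G$ which ignores the second factor, we would like
to compute $\PG(\vp,T_\psi)$.

The model for such questions is Kesten's theorem: the return probabilities of an irreducible
symmetric random walk decay subexponentially exactly when the group is amenable \cite{Kesten}.
There are counterparts for Riemannian coverings (Brooks \cite{Brooks1981}), for critical exponents
(Roblin \cite{Roblin}) and for symmetric extensions of Markov shifts (Stadlbauer
\cite{Stadlbauer2013}). Without symmetry, a drift can lower the growth rate even for $G=\Z$.
Dougall and Sharp \cite{DS2021} discovered that, for amenable extensions of subshifts of finite
type, the whole of this loss is already seen in the abelianization. They later proved the
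analogue for random walks \cite{DS2024}, which Gomez and Terhesiu \cite{GT} used to treat full
branch Gibbs--Markov maps. The general countable state case is due to Sharp \cite{Sharp2025}.

To state it, let $\oG$ be the abelianization of $G$ modulo torsion, let $\pi:G\to\oG$ be the
quotient map and put $\bar\psi=\pi\circ\psi$. The remaining terminology is recalled in sections
\ref{sec:shifts} and \ref{sec:skew}.

\begin{theorem}[Sharp \cite{Sharp2025}, Theorem 1.1]\label{th:main}
Let $\sigma:\Sigma\to\Sigma$ be a one-sided countable state Markov shift, and assume that
\begin{itemize}
\item $G$ is a countable amenable group;
\item $\psi:\Sigma\to G$ depends only on the first coordinate and $T_\psi$ is topologically
transitive;
\item $\vp:\Sigma\to\R$ is locally H\"older continuous.
\end{itemize}
Then $\PG(\vp,T_\psi)=\PG(\vp,T_{\bar\psi})$.
\end{theorem}

Our purpose is to give a simpler proof. The arguments of \cite{DS2024} and \cite{Sharp2025} work
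at the critical parameter $\rho=\exp\PG(\vp,T_\psi)$. A generating series is modified so that it
diverges at $\rho$, ratios of such series are bounded uniformly, a limit is extracted, and the
limit is shown to be an eigenfunction. In \cite{Sharp2025} all of this is carried out over a tree
of pre-images in $\Sigma$. Only then is the eigenfunction averaged by a Banach mean.

Two observations make this construction unnecessary. First, the averaging needs only an
inequality, and it is enough to have that inequality at each $t>\rho$. There the unmodified series
converges and satisfies the inequality term by term. Secondly, if each loop at a fixed state is
given the infimum of its possible weights, then the weights are exactly supermultiplicative. The
series is then a function on $G$ alone, and no transfer operator is needed. What remains is
Proposition \ref{prop:key}, whose proof uses only concatenation of loops, the definition of
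amenability and Jensen's inequality.

The step that we keep, averaging the logarithm of a ratio to obtain a homomorphism, comes from
Roblin \cite{Roblin}, and we use it in the form given in section 5 of \cite{DS2024}. The
inequality for the series is the superharmonicity of the Green function, a classical fact for
Markov chains (see section 7 of \cite{Woess}). Weights on $G$ built from the words of a shift
appear in \cite{Stadlbauer2013}, \cite{Dougall} and \cite{GT}.

\begin{remarks}
(i) We do not need $G$ to be finitely generated, the pressures to be finite, or the shift to have
big images and pre-images (BIP).

\noindent
(ii) The proof also shows that $\PG(\vp,T_\psi)$ is the minimum of
$\PG(\vp+\chi\circ\psi,\sigma)$ over homomorphisms $\chi:G\to\R$ (Corollary \ref{cor:min}).
In \cite{Sharp2025} this is obtained by Fourier analysis, under BIP, mixing and moment
hypotheses. For random walks it is contained in \cite{DS2024}, and for recurrent potentials there
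is a related result of Jaerisch \cite{Jaerisch}.

\noindent
(iii) Because of (ii), the equidistribution theorem of \cite{Sharp2025} and the converse to
Theorem \ref{th:main} follow quickly, with the moment hypotheses replaced by finiteness of the
pressure.
\end{remarks}

The paper is arranged as follows. Sections \ref{sec:shifts} and \ref{sec:skew} give the
definitions and write the pressures as sums over loops. Theorem \ref{th:main} is proved in section
\ref{sec:proof}. The later sections are applications and play no part in that proof: section
\ref{sec:bip} gives a large deviation bound, section \ref{sec:equi} deduces equidistribution, and
section \ref{sec:converse} treats the converse.

\section{Markov shifts and loops}\label{sec:shifts}

Given a countable set of states $S$ and a zero-one matrix $A$ indexed by $S\times S$, put
\[
\Sigma=\{(x_i)_{i\ge1}\in S^{\mathbb N} : A(x_i,x_{i+1})=1\text{ for all } i\},
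\qquad (\sigma x)_i=x_{i+1}.
\]
We write $\W_n$ for the set of allowed words $w=w_1\cdots w_n$, meaning those with
$A(w_i,w_{i+1})=1$ for $i<n$, and $|w|=n$ for the length. The cylinder $[w]$ consists of the
points that begin with $w$, and the cylinders generate the topology. As usual, $\sigma$ is
\emph{topologically transitive} if for all $a,b\in S$ there is an allowed word of the form
$a\cdots b$, of length at least two. It is \emph{topologically mixing} if there are such words of
every sufficiently large length.

A function $\vp:\Sigma\to\R$ is \emph{locally H\"older continuous} if the numbers
\[
V_n=\sup\{|\vp(x)-\vp(y)| : x,y\in[w],\ w\in\W_n\},\qquad n\ge1,
\]
are bounded by a constant multiple of $\theta^n$, for some $0<\theta<1$. Write
$\vp^n=\sum_{j=0}^{n-1}\vp\circ\sigma^j$ and fix a state $a$. For transitive $\sigma$, the
\emph{Gurevi\v{c} pressure} is
\[
\PG(\vp,\sigma)=\limsup_{n\to\infty}\frac1n\log\sum_{\substack{\sigma^nx=x\\ x\in[a]}}e^{\vp^n(x)}
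\in\R\cup\{\infty\}.
\]
It does not depend on $a$ \cite{Sarig-etds}.

A \emph{loop} is a non-empty word $w$ such that $w_1=a$ and $wa$ is allowed. Let $\W(a)$ be the
set of loops and $\W_n(a)$ the set of loops of length $n$. The points in the sum above are exactly
the points $www\cdots$ with $w\in\W_n(a)$. We give a loop $w$ the weight
\[
m(w)=\inf_{x\in[wa]}e^{\vp^{|w|}(x)}.
\]
On $[wa]$ the function $\vp^{|w|}$ varies by at most $B=\sum_{k\ge2}V_k<\infty$, so
\begin{equation}\label{eq:distortion}
0<m(w)\le e^{\vp^{|w|}(x)}\le e^Bm(w)\qquad\text{for all }x\in[wa].
\end{equation}
If $w$ and $v$ are loops then so is $wv$. Each $x\in[wva]$ satisfies $x\in[wa]$ and
$\sigma^{|w|}x\in[va]$, and therefore
\begin{equation}\label{eq:super}
m(wv)\ge m(w)m(v).
\end{equation}

\section{Skew products and their pressures}\label{sec:skew}

We view $\psi$ as a function on $S$ and extend it to words by
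$\psi(w)=\psi(w_1)\cdots\psi(w_n)$. The skew product $T_\psi$ is the Markov shift with states
$S\times G$ and transitions $(s,g)\to(s',g\psi(s))$ whenever $A(s,s')=1$. We assume throughout
that it is topologically transitive,\footnote{In \cite{Sharp2025} transitivity is phrased as the
existence of a dense orbit. When $G\ne\{e\}$, which is the only case where Theorem \ref{th:main}
has content, this implies our condition. Indeed, if $(x,g)$ has dense orbit and $a=x_1$, then
every $\gamma\ne e$ is the value of $\psi$ on a loop, and hence so is $e=\gamma\gamma^{-1}$. Also,
$x$ contains every state and arbitrarily high powers of a loop, so $A$ is irreducible. These two
facts give paths between any two states of $S\times G$.}
so that its factors $T_{\bar\psi}$ and $\sigma$ are transitive too. Since there is a path from
$(a,e)$ to each state $(a,\gamma)$,
\begin{equation}\label{eq:onto}
\text{every $\gamma\in G$ is equal to $\psi(w)$ for some loop $w$.}
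\end{equation}

Let $\chi:G\to\R$ be a homomorphism. By \eqref{eq:distortion}, the three pressures
$\PG(\vp,T_\psi)$, $\PG(\vp,T_{\bar\psi})$ and $\PG(\vp+\chi\circ\psi,\sigma)$ are obtained by
applying $\limsup_n\frac1n\log$ to
\[
Z_n=\sum_{\substack{w\in\W_n(a)\\ \psi(w)=e}}m(w),\qquad
\sum_{\substack{w\in\W_n(a)\\ \pi(\psi(w))=0}}m(w),\qquad
\sum_{w\in\W_n(a)}m(w)e^{\chi(\psi(w))},
\]
respectively. As $\R$ is abelian and torsion-free, $\chi$ vanishes on $\ker\pi$. Each of the first
two sums is therefore part of the next, and
\begin{equation}\label{eq:easy}
\PG(\vp,T_\psi)\le\PG(\vp,T_{\bar\psi})\le\PG(\vp+\chi\circ\psi,\sigma).
\end{equation}

Write $\rho=\exp\PG(\vp,T_\psi)$. By \eqref{eq:super} we have $Z_{n+k}\ge Z_nZ_k$. In particular
$Z_{kn}\ge Z_n^k$, and letting $k\to\infty$ gives
\begin{equation}\label{eq:Zn}
Z_n\le\rho^n\qquad\text{for all }n\ge1.
\end{equation}

\section{Amenability gives equality of pressures}\label{sec:proof}

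Amenability of $G$ means that there is a right-invariant Banach mean. This is a positive linear
functional $M$ on $\ell^\infty(G)$ with $M(1)=1$ and $M(g\mapsto f(g\gamma))=M(f)$ for all $f$ and
all $\gamma\in G$. It satisfies Jensen's inequality $e^{M(f)}\le M(e^f)$, as one sees by applying
$M$ to $e^c(1+f-c)\le e^f$ with $c=M(f)$.

\begin{proposition}\label{prop:key}
Suppose that $G$ is amenable and that $\rho<t<\infty$. Then there is a homomorphism
$\chi:G\to\R$ such that
\begin{equation}\label{eq:key}
\sum_{w\in\W_n(a)}m(w)e^{\chi(\psi(w))}\le t^n\qquad\text{for all }n\ge1.
\end{equation}
\end{proposition}

\begin{proof}
For $g\in G$, set
\[
H(g)=\sum_{\substack{v\in\W(a)\\ g\psi(v)=e}}t^{-|v|}m(v).
\]
Then $H(g)>0$ by \eqref{eq:onto}, and $H(e)=\sum_nt^{-n}Z_n<\infty$ by \eqref{eq:Zn}. For fixed
$n$, the loops $wv$ with $w\in\W_n(a)$, $v\in\W(a)$ and $g\psi(w)\psi(v)=e$ are distinct, and all
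of them contribute to $H(g)$. So \eqref{eq:super} gives
\begin{equation}\label{eq:superharmonic}
\sum_{w\in\W_n(a)}m(w)H(g\psi(w))\le t^nH(g).
\end{equation}

Given $\gamma\in G$, choose a loop $w$ with $\psi(w)=\gamma$. Keeping only its term in
\eqref{eq:superharmonic}, we get $H(g\gamma)\le C_\gamma H(g)$ for all $g$, where
$C_\gamma=t^{|w|}/m(w)$. The case $g=e$ shows that $H$ is finite everywhere. Hence
\[
f_\gamma(g)=\log\frac{H(g\gamma)}{H(g)}
\]
is well defined, and it lies between $-\log C_{\gamma^{-1}}$ and $\log C_\gamma$. Put
$\chi(\gamma)=M(f_\gamma)$. Since $f_{\gamma\delta}(g)=f_\gamma(g)+f_\delta(g\gamma)$ and $M$ is
right-invariant, $\chi$ is a homomorphism.

Finally, let $E\subset\W_n(a)$ be finite. By Jensen's inequality and \eqref{eq:superharmonic},
\[
\sum_{w\in E}m(w)e^{\chi(\psi(w))}
\le M\Bigl(g\mapsto\sum_{w\in E}m(w)\frac{H(g\psi(w))}{H(g)}\Bigr)\le t^n.
\]
The supremum over $E$ gives \eqref{eq:key}.
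\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
If $\rho=\infty$ then the result follows from \eqref{eq:easy}. Otherwise, for any $t>\rho$,
\eqref{eq:easy} and \eqref{eq:key} give
\[
\log\rho=\PG(\vp,T_\psi)\le\PG(\vp,T_{\bar\psi})\le\PG(\vp+\chi\circ\psi,\sigma)\le\log t.
\]
Now let $t\downarrow\rho$.
\end{proof}

For the applications we need a single homomorphism that works at $t=\rho$.

\begin{corollary}\label{cor:min}
Under the hypotheses of Theorem \ref{th:main},
\[
\PG(\vp,T_\psi)=\min_{\chi\in\mathrm{Hom}(G,\R)}\PG(\vp+\chi\circ\psi,\sigma).
\]
\end{corollary}

\begin{proof}
By \eqref{eq:easy}, we may assume that $\rho<\infty$, and it suffices to obtain \eqref{eq:key}
with $t=\rho$. Let $\chi_k$ satisfy \eqref{eq:key} with $t=\rho+1/k$. If $\gamma=\psi(w)$ for a
loop $w$, then $e^{\chi_k(\gamma)}\le(\rho+1)^{|w|}/m(w)$. Applying this also to $\gamma^{-1}$, we
see that $(\chi_k(\gamma))_{k\ge1}$ is bounded for each $\gamma\in G$. As $G$ is countable, a
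subsequence of $(\chi_k)$ converges pointwise to a homomorphism $\chi$. By Fatou's lemma, $\chi$
satisfies \eqref{eq:key} with $t=\rho$.
\end{proof}

\section{The BIP property and large deviations}\label{sec:bip}

The shift has the \emph{BIP property} if there is a finite set of states that contains both a
predecessor and a successor of every state. We use the following standard result (Theorem 1 of
\cite{Sarig-PAMS} for existence, and Theorem 2.2.4 of \cite{MU2003} for uniqueness and
ergodicity). Suppose that $\sigma$ is topologically mixing with BIP, and that $F:\Sigma\to\R$ is
locally H\"older continuous with $P=\PG(F,\sigma)<\infty$. Then there is a unique
$\sigma$-invariant probability measure $\mu_F$ such that, for some $C\ge1$,
\begin{equation}\label{eq:gibbs}
C^{-1}\mu_F([w])\le e^{F^n(x)-nP}\le C\mu_F([w])
\qquad(n\ge1,\ w\in\W_n,\ x\in[w]),
\end{equation}
and this \emph{Gibbs measure} is ergodic.

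The next lemma is a standard type of estimate. We prove it by a blocking argument, which avoids
differentiating the pressure.

\begin{lemma}\label{lem:ld}
Let $\sigma$, $F$ and $P$ be as above. Let $u:\Sigma\to\R$ be a bounded function of finitely many
coordinates with $\int u\,d\mu_F<0$. Then there are $K,\eta>0$ such that
\[
\sum_{\substack{x\in\Lambda\\ u^n(x)\ge0}}e^{F^n(x)}\le Ke^{n(P-\eta)}
\]
for every $n\ge1$ and every $\Lambda\subset\Sigma$ with at most one point in each cylinder of
length $n$.
\end{lemma}

\begin{proof}
For $s>0$, the sum is at most $e^{nP}R_n(s)$, where
\[
R_n(s)=\sum_{w\in\W_n}\ \sup_{x\in[w]}e^{F^n(x)-nP+su^n(x)}.
\]
Splitting words shows that $R_{n+k}(s)\le R_n(s)R_k(s)$. The variation of $u^n$ on a cylinder of
length $n$ is at most a constant $D$ independent of $n$, so \eqref{eq:gibbs} gives
\[
R_n(s)\le Ce^{sD}\int e^{su^n}\,d\mu_F<\infty.
\]
Choose $\lambda>0$ with $C\exp(\lambda\int u\,d\mu_F)<1$. By the ergodic theorem and bounded
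convergence,
\[
\limsup_{k\to\infty}R_k(\lambda/k)\le C\exp\Bigl(\lambda\int u\,d\mu_F\Bigr)<1.
\]
Thus $R_k(s)<1$ for some $k\ge1$ and $s>0$. For this $s$, submultiplicativity shows that $R_n(s)$
decays exponentially in $n$.
\end{proof}

\section{Equidistribution for amenable extensions}\label{sec:equi}

Write $\psi_n(x)=\psi(x_1\cdots x_n)$ and $\tau_{x,n}=\frac1n\sum_{j=0}^{n-1}\delta_{\sigma^jx}$.
Fix $a\in S$ and $o\in[a]$. Let $(\Lambda_n)$ be one of the two sequences
\[
\{x : \sigma^nx=x,\ \psi_n(x)=e\},\qquad \{x : \sigma^nx=o,\ \psi_n(x)=e\},
\]
or one of the two sequences obtained by intersecting these sets with $[a]$. Put
\[
\Pi_n=\sum_{x\in\Lambda_n}e^{\vp^n(x)},\qquad
\mathfrak M_n=\frac1{\Pi_n}\sum_{x\in\Lambda_n}e^{\vp^n(x)}\tau_{x,n}.
\]

\begin{theorem}\label{th:equi}
In addition to the hypotheses of Theorem \ref{th:main}, assume that $\sigma$ has the BIP property,
that $T_\psi$ is topologically mixing and that $\PG(\vp,T_\psi)<\infty$. Let $\chi$ be any
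homomorphism attaining the minimum in Corollary \ref{cor:min}. Then $\mathfrak M_n$ is defined for
all large $n$ and converges weak$^*$ to the Gibbs measure $\mu_{\vp+\chi\circ\psi}$.
\end{theorem}

\begin{proof}
Put $F=\vp+\chi\circ\psi$, $\mu=\mu_F$ and $P=\PG(F,\sigma)=\log\rho$. On $\Lambda_n$ we have
$\vp^n=F^n$, and $\Lambda_n$ has at most one point in each cylinder of length $n$. So
$\Pi_n\le Ce^{nP}$ by \eqref{eq:gibbs}. Each $w\in\W_n(a)$ with $\psi(w)=e$ gives a point of
$\Lambda_n\cap[wa]$, namely $www\cdots$ or $wo$, and so $\Pi_n\ge Z_n$. As $T_\psi$ is mixing,
$Z_n>0$ for all large $n$. Since $Z_n$ is supermultiplicative, Fekete's lemma gives
$\frac1n\log Z_n\to P$.

Fix a cylinder $[v]$ and $\epsilon>0$, and apply Lemma \ref{lem:ld} to
$u=\mu([v])-\epsilon-\mathbf 1_{[v]}$. The points of $\Lambda_n$ with
$\tau_{x,n}([v])\le\mu([v])-\epsilon$ carry at most the proportion $Ke^{n(P-\eta)}/Z_n$ of the
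weight $\Pi_n$, and this proportion tends to zero. As $\epsilon$ is arbitrary,
$\liminf_n\mathfrak M_n([v])\ge\mu([v])$. Every open set $U$ is a countable disjoint union of
cylinders, so Fatou's lemma gives $\liminf_n\mathfrak M_n(U)\ge\mu(U)$. By the portmanteau
theorem, $\int h\,d\mathfrak M_n\to\int h\,d\mu$ for every bounded continuous function $h$.
\end{proof}

\begin{remark}
This contains Theorem 6.1 of \cite{Sharp2025}. There $G$ is finitely generated, so $\oG=\Z^d$ and
the homomorphisms $G\to\R$ are the maps $\langle y,\pi(\cdot)\rangle$ with $y\in\R^d$. Assumption
(I) of that paper is the mixing of $T_\psi$. Assumptions (II) and (III) imply that
$\mathfrak p(y)=\PG(\vp+\langle y,\bar\psi\rangle,\sigma)$ is finite on an open ball and is
minimized over that ball at a point $\xi$. By H\"older's inequality $\mathfrak p$ is convex, so
$\xi$ minimizes it over $\R^d$. We may therefore take $\chi=\langle\xi,\pi(\cdot)\rangle$.
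\end{remark}

\section{Equality of pressures gives amenability}\label{sec:converse}

As in \cite{Sharp2025}, the converse rests on Theorem 5.4 of Stadlbauer \cite{Stadlbauer2013},
which we use in the following form. Let $\sigma$ be topologically mixing with BIP, let $T_\psi$ be
topologically transitive, and let $F$ be locally H\"older continuous with
$\sum_{s\in S}\sup_{[s]}e^F<\infty$. If $\PG(F,T_\psi)=\PG(F,\sigma)$ then $G$ is amenable.

\begin{proposition}
Let $\sigma$ be topologically mixing with BIP, let $T_\psi$ be a topologically transitive
extension by a countable group $G$, and let $\vp$ be locally H\"older continuous. If
$\PG(\vp,T_\psi)=\PG(\vp,T_{\bar\psi})<\infty$ then $G$ is amenable.
\end{proposition}

\begin{proof}
The group $\oG$ is abelian, hence amenable, so Corollary \ref{cor:min} applies to $T_{\bar\psi}$.
It gives a homomorphism $\chi:\oG\to\R$ such that $F=\vp+\chi\circ\bar\psi$ satisfies
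$\PG(F,\sigma)=\PG(\vp,T_{\bar\psi})<\infty$. By \eqref{eq:gibbs} with $n=1$, we have
$\sum_{s\in S}\sup_{[s]}e^F<\infty$. Since $F^n(x)=\vp^n(x)$ whenever $\psi_n(x)=e$,
\[
\PG(F,T_\psi)=\PG(\vp,T_\psi)=\PG(\vp,T_{\bar\psi})=\PG(F,\sigma),
\]
and Stadlbauer's theorem applies.
\end{proof}

\end{document}
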